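\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{theorem*}{Theorem}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{{\mathbb{A}}}
\def\TT{{\mathbb{T}}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\HH{{\mathcal H}}
\def\mC{{\rm mC}}
\def\ee{{\bf e}}
\def\we{{\rm w}}
\DeclareMathOperator\Ne{{\mathcal N}}

\title[Twisted logarithmic forms and stable envelopes]
{\large Twisted logarithmic forms\\ and stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koncki and Weber which identifies the twisted motivic Chern classes of Bia{\l}ynicki-Birula cells with the K-theoretic stable envelopes. The proof works directly with the bundles of twisted logarithmic forms on a resolution. A local frame of these bundles shows that the class is well defined. Their weights give the Newton inclusion property. Multiplication by the tautological form turns them into a Koszul complex, which gives the support axiom.
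\medskip

\noindent{\it Keywords}: Twisted motivic Chern class; stable envelope; logarithmic forms; Koszul complex.
\end{abstract}
\maketitle

\baselineskip 15pt

Let a torus $\T$ act on a smooth projective variety $M$ with finitely many fixed points. Each fixed point $\ee$ gives rise to two kinds of classes in equivariant K-theory. One is the stable envelope in $T^*M$. It is described by three axioms \cite{O} and depends on a fractional line bundle $s$, the {\it slope}. The other is the motivic Chern class \cite{BSY} of the Bia{\l}ynicki-Birula cell $M_\ee^+$, which is computed on a resolution of the closure of the cell.
\medskip

For flag varieties and a special slope the two classes were identified in \cite{FRW,AMSS}. Koncki \cite{K} extended this to varieties whose cell decomposition is locally a product. To reach every slope, Koncki and Weber \cite{KW} twisted the motivic Chern class by a $\Q$-divisor $\Delta_{\ee,s}$. Their theorem, applied in \cite{KW2} to wall-crossing, is the subject of this paper.

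\begin{theorem*}[Koncki--Weber, see Theorem \ref{thm:main}]
For any slope $s$ the class $\mC(\overline{M^+_\ee},\partial M^+_\ee;\Delta_{\ee,s})$, transferred to $T^*M$ and rescaled, obeys the normalization axiom and has the Newton inclusion property. If the cell decomposition is locally a product, or if the cell closure has a resolution transverse to the minus-cells, then the support axiom holds too. In that case, for generic $s$, the class is the stable envelope.
\end{theorem*}

\begin{corollary*}
For the Schubert cells in $G/P$ all three axioms hold.
\end{corollary*}

The only earlier proof in this generality that we know is the one in \cite{KW}. It computes with K-theory classes by inclusion-exclusion over the boundary strata, and each of its three main steps calls on a further theorem. We keep instead the vector bundles
$$\F^p_Y=\Omega^p_Y(\log\partial Y)\otimes\O_Y(\lceil f^*\Delta\rceil-\partial Y)$$
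which represent the twisted class on a resolution $f:Y\to\overline{M_\ee^+}$. The three steps change as follows.

\begin{itemize}
\item Independence from the resolution is deduced in \cite[\S4]{KW} from the Weak Factorization Theorem. Forms can be pulled back, so here it follows from one local computation and elimination of indeterminacy (\S\ref{sec:indep}).
\item The Newton inclusion is reduced in \cite[\S9]{KW}, through a series of lemmas, to the limit theorem for motivic Chern classes \cite[Theorem 4.2]{FRW}. Here it is enough to list the weights of a fiber of $\F^p_Y$ and apply the localization formula (\S\ref{sec:newton}).
\item The support axiom is obtained in \cite[\S11]{KW} from a divisibility criterion \cite{RTV,K}, and for $G/P$ from the local product theorem of \cite{K}. Here the class is represented by a complex on $T^*M$, and its support is found by letting the torus act on a covector (\S\ref{sec:support}).
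\end{itemize}

Apart from textbook facts we use resolution of singularities, the localization formula, the Bia{\l}ynicki-Birula theorem and the uniqueness of stable envelopes. They are stated in \S\ref{sec:notation} and \S\ref{sec:stable}.
\medskip

Several ingredients are not new. The definition of the class, the boundary divisor and the calculation in \S\ref{sec:norm} are those of \cite{KW}. The logarithmic formula for the untwisted class is recalled in \cite[\S1.2]{KW}, although the proofs there do not use it. Bounding exponents through localization is the rigidity argument of Atiyah and Hirzebruch \cite{AH}, applied to Newton polytopes in \cite{O,FRW,KW}. Lemma \ref{lem:blowup} is known in other contexts, see \cite[Lemma 3.22]{EV}, \cite[Theorem 6.1]{KM}, \cite{Koi} and, without the twist, \cite[\S31]{MP}; we include a proof. The passage from blow-ups to all resolutions imitates Hironaka's treatment of the higher direct images of the structure sheaf \cite{Hi}. The complex of \S\ref{sec:support} is modeled on the graded logarithmic complexes of the theory of filtered $\mathcal D$-modules, as in \cite{MP}, but nothing from that theory is needed. The tangency of a Borel group action to the boundary of a resolution was used for Chern classes of Schubert cells in \cite{Huh}.

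\tableofcontents

\section{Notation}\label{sec:notation}

\subsection{Weights and Newton polytopes}
Varieties are complex and irreducible, and $\T$ is an algebraic torus. The character of weight $w$ is written $t^w$. The weight of an equivariant line bundle $\L$ at a fixed point $z$ is $\we_z(\L)$. For an invariant Cartier divisor $D$ we linearize $\O(D)$ as a subsheaf of rational functions and put $\we_z(D)=\we_z(\O(D))$. Both notations extend linearly to rational coefficients and are compatible with pull-back.

The Newton polytope $\Ne^\T(a)$ of a Laurent polynomial $a=\sum a_wt^w$ is the convex hull of those $w$ for which $a_w\ne0$. The coefficients $a_w$ may involve further variables $y$ or $h$. If $z$ is a fixed point of a smooth variety and $u_1,\dots,u_n$ are the weights of the {\it cotangent} space at $z$, we set
$$P_z=\Big\{\sum\nolimits_j c_ju_j\;\Big|\;0\le c_j\le1\Big\}\,.$$

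\subsection{K-theory classes}
For a vector bundle $E$ let $\lambda_y(E)=\sum_p y^p[\Lambda^pE]$ and $eu(E)=\lambda_{-1}(E^*)$. We need the localization formula only for $\C^*$, see \cite[Theorem 3.5]{Tho} or \cite[Theorem 5.11.7]{CG}. Let $f:Y\to M$ be an equivariant map of smooth projective $\C^*$-varieties, $\ee\in M$ an isolated fixed point and $a\in K_{\C^*}(Y)$. Then in $\Q(t)$
\begin{equation}\label{eq:loc}
(f_*a)_{|\ee}=eu(T_\ee M)\cdot\sum_F\chi\Big(F,\frac{a_{|F}}{eu(\nu_F)}\Big)\,.
\end{equation}
Here $F$ runs over the components of $Y^{\C^*}$ lying over $\ee$, and $\nu_F$ is the normal bundle of $F$.

\subsection{Resolutions}
Let $\partial X$ be a proper closed subset of a variety $X$ such that $X^o=X\setminus\partial X$ is smooth. By a {\it resolution} we mean a proper map $f:Y\to X$ from a smooth variety which is an isomorphism over $X^o$ and for which $\partial Y=f^{-1}(\partial X)_{\rm red}$ is a simple normal crossing divisor $\sum D_j$. For $z\in Y$ we denote by $D_z$ the intersection of the components $D_j$ passing through $z$. If there are none, then $D_z=Y$.

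A resolution $Z$ {\it dominates} $Y$ if there is a map $Z\to Y$ over $X$. Such a map is unique. A blow-up of $Y$ is {\it admissible} if its center is a smooth subvariety of $\partial Y$ having normal crossings with $\partial Y$. The result is again a resolution. We use Hironaka's theorems \cite{Hi} in two forms.
\begin{enumerate}[(R1)]
\item If a linear algebraic group acts on $(X,\partial X)$, then there is an equivariant resolution, projective over $X$; see \cite[Chapter 3]{Kol}.
\item For any two resolutions $Y$ and $Z$ there is a composition of admissible blow-ups $Y'\to Y$ such that $Y'$ dominates $Z$.
\end{enumerate}
Statement (R2) is elimination of indeterminacy. It is principalization \cite[Theorem 3.21]{Kol}, applied to an ideal cosupported in $\partial Y$ whose blow-up maps to $Z$ \cite[I.5.7.12]{RG}. Applying (R1) to the closure of $X^o$ in $Y\times_XZ$, we see that two (equivariant) resolutions are dominated by a third (equivariant) one.

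\section{Twisted logarithmic forms}\label{sec:def}

Let $\Delta$ be a $\Q$-Cartier divisor on $X$ supported in $\partial X$, and let $f:Y\to X$ be a resolution. When $\T$ acts, we take $\partial X$ and $\Delta$ invariant and $f$ equivariant. The twisted motivic Chern class of \cite[Definition 2.2]{KW} is
$$\mC(X,\partial X;\Delta)=f_*\big(\O_Y(\lceil f^*\Delta\rceil)\cdot\mC(Y\setminus\partial Y\subset Y)\big)\,.$$
The untwisted class on the right is the alternating sum of the classes $\lambda_y(\Omega^1_{D_J})$ of the intersections $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$. By the standard exact sequence
$$0\to\Omega^p_Y(\log\partial Y)(-\partial Y)\to\Omega^p_Y\to\bigoplus_{|J|=1}\Omega^p_{D_J}\to\bigoplus_{|J|=2}\Omega^p_{D_J}\to\cdots$$
the definition can be written as
\begin{equation}\label{eq:mc}
\mC(X,\partial X;\Delta)=\sum_p y^pf_*[\F^p_Y]\,,\qquad \F^p_Y=\Omega^p_Y(\log\partial Y)\otimes\O_Y(\Gamma_Y)\,,
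\end{equation}
where
\begin{equation}\label{eq:gamma}
\Gamma_Y=\lceil f^*\Delta\rceil-\partial Y=f^*\Delta-\sum_j\varepsilon_jD_j\,,\qquad 0<\varepsilon_j\le1\,.
\end{equation}
The inequalities in \eqref{eq:gamma} are all that we shall use about rounding.

\section{Independence from the resolution}\label{sec:indep}

Let $b:Z\to Y$ be a map of resolutions. By \eqref{eq:gamma}, along every component of $\partial Z$ the integral divisor $b^*\Gamma_Y$ has a strictly smaller coefficient than $b^*f^*\Delta$. Hence $b^*\Gamma_Y\le\Gamma_Z$. Logarithmic forms pull back to logarithmic forms, so we obtain inclusions
\begin{equation}\label{eq:pull}
b^*\F^p_Y\subset\F^p_Z\,.
\end{equation}
They are the identity over $X^o$, and therefore they are compatible with composition.

\begin{lemma}\label{lem:blowup}
If $b$ is an admissible blow-up, then $\F^p_Y\to Rb_*\F^p_Z$ is an isomorphism.
\end{lemma}

\begin{proof}
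The question is local on $Y$. Choose coordinates in which the center is $x_1=\dots=x_c=0$ and the boundary components are $D_j=\{x_j=0\}$, $j\in J$. We may assume $c\ge2$. Suppose that $r\ge1$ of these components contain the center, and let $E$ be the exceptional divisor. By \eqref{eq:gamma}
$$\Gamma_Z=b^*\Gamma_Y+\ell E\,,\qquad \ell=\Big\lceil\sum_{j\in J,\;j\le c}\varepsilon_j\Big\rceil-1\in[0,r-1]\,.$$

The bundle $\Omega^1_Y(\log\partial Y)$ has the frame consisting of $dx_j/x_j$ for $j\in J$ and $dx_j$ for $j\notin J$. Consider the chart of $Z$ in which $E=\{x_i=0\}$, $i\le c$, and put $z_j=x_j/x_i$ for $j\le c$. We have
$$\frac{dx_j}{x_j}=\frac{dz_j}{z_j}+\frac{dx_i}{x_i}\,,\qquad \frac{dx_j}{x_i}=dz_j+z_j\frac{dx_i}{x_i}\,.$$
So our frame becomes a frame of $\Omega^1_Z(\log\partial Z)$ once the $c-r$ forms $dx_j$ with $j\le c$, $j\notin J$ are divided by the equation of $E$. Taking exterior powers, we see that \eqref{eq:pull} is a direct sum of inclusions
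$$\O_Z\subset\O_Z(kE)\,,\qquad 0\le k\le\ell+(c-r)\le c-1\,.$$

Each of them induces an isomorphism $\O_Y\to Rb_*\O_Z(kE)$. Indeed, $Rb_*\O_Z=\O_Y$. For $1\le k\le c-1$ the quotient $\O_Z(kE)/\O_Z((k-1)E)$ is the acyclic sheaf $\O(-k)$ on each fiber $\P^{c-1}$ of $E$, so its direct images vanish.
\end{proof}

\begin{theorem}\label{thm:indep}
For every map of resolutions $b:Z\to Y$ the pull-back $R^qf_*\F^p_Y\to R^q(fb)_*\F^p_Z$ is an isomorphism. In particular $\mC(X,\partial X;\Delta)$ is well defined.
\end{theorem}

\begin{proof}
Write $H(Y)=R^qf_*\F^p_Y$. By (R2) there is a map $Y'\to Z$ such that $Y'\to Y$ is a composition of admissible blow-ups. By Lemma \ref{lem:blowup} the composition
$$H(Y)\to H(Z)\to H(Y')$$
is an isomorphism. Thus the first arrow is injective. Since $b$ was an arbitrary map of resolutions, the second arrow is injective as well. Hence both are isomorphisms.

If $b$ is equivariant, then so is the first arrow; no action on $Y'$ is required. The last assertion follows by passing to a common equivariant resolution.
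\end{proof}

\section{Stable envelopes and the boundary divisor}\label{sec:stable}

From now on $M$ is a smooth projective $\T$-variety with $M^\T$ finite. We fix a cocharacter $\sigma:\C^*\to\T$ with $M^\sigma=M^\T$. For a fixed point $\ee$ let $M^+_\ee$ (respectively $M^-_\ee$) be the set of points $x$ such that $\sigma(t)x\to\ee$ as $t\to0$ (respectively $t\to\infty$). By \cite{BB} these cells are locally closed affine spaces. Their tangent spaces at $\ee$ are the $\sigma$-positive part $T^+_\ee M$ and the $\sigma$-negative part $T^-_\ee M$ of $T_\ee M$. The fixed points are ordered by the transitive closure of the relation: $\ee\le\ee_0$ if $\ee\in\overline{M^+_{\ee_0}}$.

\subsection{The axioms}
The torus $\TT=\T\times\C^*$ acts on $T^*M$, the second factor scaling the fibers with the character $h$. Let $\pi:T^*M\to M$ be the projection. The cell $(T^*M)^+_\ee$ is again the set of points attracted to $\ee$ by $\sigma$. It is the conormal bundle of $M_\ee^+$, and its normal space at $\ee$ is
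$$\nu^-_\ee=T^-_\ee M\oplus\big(\C_h\otimes(T^+_\ee M)^*\big)\,.$$
Fix a slope $s=\L^{1/m}\in Pic(M)\otimes\Q$. After replacing $\L$ by a power we can choose a linearization of $\L$ \cite[Theorem 5.1.9]{CG}.

\begin{definition}[{\cite[\S9.1]{O}}, normalized as in {\cite[\S6]{KW}}]\label{def:stab}\rm
The axioms of the stable envelope of $\ee_0\in M^\T$ are the following conditions on a class $\alpha\in K_\TT(T^*M)$.
\begin{enumerate}
\item {\it Support.} The class $\alpha$ is supported on $\bigsqcup_{\ee\le\ee_0}(T^*M)^+_\ee$.
\item {\it Normalization.} $\alpha_{|\ee_0}=(-1)^{\dim M^+_{\ee_0}}\,eu(\nu^-_{\ee_0})/\det T^+_{\ee_0}M$.
\item {\it Newton inclusion.} For $\ee<\ee_0$
$$\Ne^\T(\alpha_{|\ee})+\we_{\ee_0}(s)\subseteq\Ne^\T(eu(\nu^-_\ee))-\we_\ee(\det T^+_\ee M)+\we_\ee(s)\,.$$
\end{enumerate}
\end{definition}

Stable envelopes are defined under the assumption that $\bigsqcup_\ee(T^*M)^+_\ee$ is closed. The slope is {\it generic} if $\we_\ee(s)-\we_{\ee'}(s)$ is not an integral weight whenever $\ee<\ee'$. Under these two assumptions at most one class satisfies the axioms, see \cite[Proposition 9.2.2]{O} and \cite[\S3]{K}. That class is denoted by $Stab^s(\ee_0)$.

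\subsection{The boundary divisor}
Fix $\ee_0\in M^\T$. Let $X^o=M^+_{\ee_0}$, let $i:X\hookrightarrow M$ be its closure and $\partial X=X\setminus X^o$. Since $X^o$ is an affine space, $\L_{|X^o}$ has a nowhere vanishing section $v$, unique up to a scalar. By uniqueness $v$ is an eigenvector of $\T$, and evaluation at $\ee_0$ shows that its weight is $\we_{\ee_0}(\L)$. Regard $v$ as a rational section of $\L_{|X}$ and set
$$\Delta_{\ee_0,s}=\tfrac1m\,{\rm div}(v)\,.$$
This invariant $\Q$-Cartier divisor is supported in $\partial X$. It is the divisor of \cite[\S10]{KW}, because $v$ is a good section in the terminology used there. Multiplication by $v$ identifies $t^{\we_{\ee_0}(\L)}\O_X(m\Delta_{\ee_0,s})$ with $\L_{|X}$. Hence
\begin{equation}\label{eq:weight}
\we_\ee(\Delta_{\ee_0,s})=\we_\ee(s)-\we_{\ee_0}(s)\qquad\text{for }\ee\in X^\T\,.
\end{equation}

\section{Twisted classes as stable envelopes}\label{sec:main}

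We can now state \cite[Theorem 7.1]{KW} precisely. Conditions (a) and (b) below are the two regularity conditions of \cite[\S11]{KW}, the first taken from \cite[Definition 3.10]{K}. Condition (c) gives direct access to homogeneous spaces.

\begin{theorem}\label{thm:main}
For an arbitrary slope $s$ the class
$$\alpha=h^{-\dim X}\,\pi^*i_*\mC(X,\partial X;\Delta_{\ee_0,s})\big|_{y=-h}\in K_\TT(T^*M)$$
satisfies axioms {\rm(2)} and {\rm(3)} of Definition \ref{def:stab}. It satisfies axiom {\rm(1)} in each of the following cases.
\begin{enumerate}[\rm(a)]
\item Every fixed point $\ee$ has an open neighbourhood $U\simeq(U\cap M^+_\ee)\times W$ in which each cell $U\cap M^+_{\ee'}$ has the form $(U\cap M^+_\ee)\times W_{\ee'}$.
\item There is a resolution $f:Y\to X$ such that all the maps $D_J\to M$ are transverse to all the minus-cells $M^-_\ee$.
\item The cells $M^+_\ee$ are the orbits of a connected linear algebraic group acting on $M$.
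\end{enumerate}
In these cases $\alpha=Stab^s(\ee_0)$ for generic $s$, whenever stable envelopes are defined.
\end{theorem}

The three axioms are checked in the next three sections. The final equality then follows from uniqueness.

\begin{corollary}
Let $M=G/P$ with the action of a maximal torus. Then $\alpha$ satisfies all three axioms for every slope, and $\alpha=Stab^s(\ee_0)$ for generic $s$.
\end{corollary}

\begin{proof}
The cells are the orbits of a Borel subgroup $B$, so (c) holds. The union of their conormal bundles is closed, as it consists of the covectors which annihilate the vector fields coming from the Lie algebra of $B$.
\end{proof}

\section{Normalization axiom}\label{sec:norm}

Apply the identity $1-h^{-1}t^w=-h^{-1}t^w(1-ht^{-w})$ to each weight $w$ of $T^+_\ee M$. For any fixed point $\ee$ and $d=\dim M_\ee^+$ it gives
\begin{equation}\label{eq:euler}
(-1)^d\frac{eu(\nu^-_\ee)}{\det T^+_\ee M}=h^{-d}\,\lambda_{-1}\big((T^-_\ee M)^*\big)\,\lambda_{-h}\big((T^+_\ee M)^*\big)\,.
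\end{equation}
Over $M\setminus\partial X$ the map $Y\to M$ is the closed embedding of $X^o$, and $\F^p_Y=\Omega^p_{X^o}$ there. The normal space of $X^o$ at $\ee_0$ is $T^-_{\ee_0}M$. By \eqref{eq:mc}, the restriction $\alpha_{|\ee_0}$ is the right side of \eqref{eq:euler} for $\ee=\ee_0$. This is axiom (2).

\section{Newton inclusion property}\label{sec:newton}

Up to a power of $h$, the right side of \eqref{eq:euler} has one factor $1-t^u$ or $1-ht^u$ for each weight $u$ of $T^*_\ee M$. Its Newton polytope is therefore $P_\ee$. If $\ee\notin X$, then $\alpha_{|\ee}=0$. So, by \eqref{eq:weight}, axiom (3) is a consequence of the following statement (compare \cite[Theorem 9.1]{KW}).

\begin{theorem}\label{thm:newton}
Let $\Delta$ be an invariant $\Q$-Cartier divisor supported in $\partial X$, and let $\ee\in X^\T$. Then
$$\Ne^\T\big(i_*\mC(X,\partial X;\Delta)_{|\ee}\big)\subseteq\we_\ee(\Delta)+P_\ee\,.$$
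\end{theorem}

Take a projective equivariant resolution $Y$, and write $f$ also for the map $Y\to M$. On $Y$ the corresponding inclusion can be seen in a single fiber.

\begin{lemma}\label{lem:weights}
If $z\in Y^\T$ and $f(z)=\ee$, then the weights of the fiber of $\F^p_Y$ at $z$ lie in $\we_\ee(\Delta)+P_z$.
\end{lemma}

\begin{proof}
Let $D_j$, $j\in J$, be the boundary components through $z$. Number the weights $u_1,\dots,u_n$ of $T^*_zY$ so that for $j\in J$ the conormal line of $D_j$ has weight $u_j$. By \eqref{eq:gamma} the line bundle $\O_Y(\Gamma_Y)$ has weight $\we_\ee(\Delta)+\sum_{j\in J}\varepsilon_ju_j$. The residues exhibit the fiber of $\Omega^1_Y(\log\partial Y)$ as an extension of the trivial representation $\C^J$ by $T^*_zD_z$. Thus every weight of $\F^p_Y$ at $z$ has the form
$$\we_\ee(\Delta)+\sum_{j\in J}\varepsilon_ju_j+\sum_{j\in I}u_j\,,\qquad I\cap J=\emptyset\,.$$
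Each $u_j$ enters with a coefficient between $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
By \eqref{eq:mc} it is enough to treat the Laurent polynomial $a=(f_*[\F^p_Y])_{|\ee}$ for one $p$.

Assume first that $\T=\C^*$. In this step we only use that $\ee$ is an isolated fixed point. Expand the terms of \eqref{eq:loc} as Laurent series in $t$. Let $F$ be a fixed component over $\ee$, let $z\in F$, and write $\nu_F^*=\bigoplus_{k\neq0} t^kV_k$. The lowest term of $eu(\nu_F)$ is
$$\pm\det\Big(\bigoplus\nolimits_{k<0}V_k\Big)\,t^{\min P_z}\,.$$
Its coefficient is a unit of $K(F)$, so $1/eu(\nu_F)$ is a series in $K(F)((t))$ of order $-\min P_z$. By Lemma \ref{lem:weights} the class $[\F^p_Y]_{|F}$ has order at least $\we_\ee(\Delta)+\min P_z$. Hence every term of the sum in \eqref{eq:loc} has order at least $\we_\ee(\Delta)$. The factor $eu(T_\ee M)$ has order $\min P_\ee$. So $a$ has order at least $\we_\ee(\Delta)+\min P_\ee$.

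For an arbitrary torus let $\mu$ be a weight occurring in $a$. Choose a cocharacter $\tau$ which vanishes on no weight of $T_\ee M$ and takes distinct values on the weights occurring in $a$. The first step, applied to the action of $\C^*$ through $\tau$, gives
$$\langle\tau,\mu-\we_\ee(\Delta)\rangle\ge\min_{u\in P_\ee}\langle\tau,u\rangle\,.$$
We have excluded only finitely many hyperplanes. By homogeneity and continuity the inequality holds for every real $\tau$. As $P_\ee$ is closed and convex, $\mu-\we_\ee(\Delta)\in P_\ee$.
\end{proof}

\section{Support axiom}\label{sec:support}

\subsection{The Koszul complex}
Let $\Delta=\Delta_{\ee_0,s}$ and let $Y$ be an equivariant resolution. Put $\widetilde Y=Y\times_MT^*M$, with the projections $\tilde\pi:\widetilde Y\to Y$ and $\tilde f:\widetilde Y\to T^*M$. An ordinary form is in particular a logarithmic one, so the formula $\theta(z,\xi)=f^*\xi$ defines a $\TT$-invariant section of $\C_h\otimes\tilde\pi^*\Omega^1_Y(\log\partial Y)$. Multiplication by $\theta$ gives an equivariant complex, starting in degree zero,
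$$\K_Y:\qquad\tilde\pi^*\F^0_Y\xrightarrow{\;\theta\wedge\;}\C_h\otimes\tilde\pi^*\F^1_Y\xrightarrow{\;\theta\wedge\;}\C_{h^2}\otimes\tilde\pi^*\F^2_Y\longrightarrow\cdots$$
It is a Koszul complex tensored with a line bundle, so it is exact wherever $\theta\ne0$.

Let $\HH^k=R^k\tilde f_*\K_Y$. These are equivariant coherent sheaves on $T^*M$. The union $\Lambda$ of their supports is a closed $\TT$-invariant subset of $\pi^{-1}(X)$. Since $\pi$ is flat, there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=\C_{h^p}\otimes\pi^*R^qf_*\F^p_Y\ \Longrightarrow\ \HH^{p+q}\,.
\end{equation}
Together with \eqref{eq:mc} it shows that $\alpha=h^{-\dim X}\sum_k(-1)^k[\HH^k]$. Hence axiom (1) will follow from the inclusion of sets
\begin{equation}\label{eq:support}
\Lambda\subset\bigsqcup_{\ee\le\ee_0}(T^*M)^+_\ee\,.
\end{equation}

\subsection{Covectors at a fixed point}

\begin{lemma}\label{lem:fixed}
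Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. If $\ee\in M^\T$ and $\xi\in\Lambda\cap T^*_\ee M$ is nonzero, then $\xi$ does not vanish on $T^-_\ee M$.
\end{lemma}

\begin{proof}
The pull-back \eqref{eq:pull} commutes with multiplication by $\theta$. So a map of resolutions induces a map of the spectral sequences \eqref{eq:ss}, and by Theorem \ref{thm:indep} this is an isomorphism. Consequently, over a neighbourhood $U$ of $\ee$, we may compute $\Lambda$ from any resolution $f:Y\to X\cap U$, equivariant or not. We choose it so that
\begin{equation}\label{eq:trans}
df(T_zD_z)+T^-_\ee M=T_\ee M\qquad\text{for all }z\in f^{-1}(\ee)\,.
\end{equation}
This is possible in each case.
\begin{enumerate}[(a)]
\item Take the product of $U\cap M^+_\ee$ with a resolution of $(\overline{W_{\ee_0}},\overline{W_{\ee_0}}\setminus W_{\ee_0})$. Then $df(T_zD_z)$ contains the tangent space of the first factor. That space is $T^+_\ee M$, because $W_\ee$ is a point for dimension reasons.
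\item Here \eqref{eq:trans} is part of the assumption.
\item Take a resolution equivariant for the given group. The group is connected, so it preserves $D_z$. Hence $df(T_zD_z)$ contains the tangent space $T^+_\ee M$ of the orbit of $\ee$.
\end{enumerate}

The map $\tilde f$ is proper and $\K_Y$ is exact off the zero locus of $\theta$, so $\Lambda$ lies in the image of that locus. Thus $\theta(z,\xi)=0$ for some $z\in f^{-1}(\ee)$. The kernel of the map from $T^*_zY$ to the fiber of $\Omega^1_Y(\log\partial Y)$ is the conormal space of $D_z$. Therefore $\xi$ vanishes on $df(T_zD_z)$. By \eqref{eq:trans} it cannot also vanish on $T^-_\ee M$.
\end{proof}

\subsection{Flowing to a fixed point}

\begin{proposition}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Then the inclusion \eqref{eq:support} holds.
\end{proposition}

\begin{proof}
Let $\xi\in\Lambda$ be a covector at a point $x\in M^+_\ee$. Since $X$ is closed, invariant and contains $x$, we have $\ee\in X$ and so $\ee\le\ee_0$. It remains to show that $\sigma(t)\xi$ tends to the zero covector at $\ee$ as $t\to0$. We may assume $\xi\neq0$.

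The curve $t\mapsto\sigma(t)x$ extends to a map $\gamma:\C\to M$ with $\gamma(0)=\ee$, and $t\mapsto\sigma(t)\xi$ is a nonzero rational section of $\gamma^*T^*M$. Let $k\in\Z$ be its order at $0$. Then
$$\xi_0=\lim_{t\to0}t^{-k}\sigma(t)\xi\in T^*_\ee M$$
exists and is nonzero. Replacing $t$ by $t't$ in the limit gives $\sigma(t')\xi_0=(t')^k\xi_0$, so $\xi_0$ has $\sigma$-weight $k$. Moreover $\xi_0\in\Lambda$, as $\Lambda$ is closed and $\TT$-invariant. By Lemma \ref{lem:fixed}, the covector $\xi_0$ pairs nontrivially with a vector of negative weight. Hence $k>0$, which means that $\sigma(t)\xi\to0$.
\end{proof}

This proves axiom (1) and completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P.~Aluffi, L.~C.~Mihalcea, J.~Sch{\"u}rmann, C.~Su, {\it Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, arXiv:1902.10101.

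\bibitem[AH]{AH} M.~Atiyah, F.~Hirzebruch, {\it Spin-manifolds and group actions}, in: Essays on Topology and Related Topics, Springer, 1970.

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BSY]{BSY} J.-P.~Brasselet, J.~Sch{\"u}rmann, S.~Yokura, {\it Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, {\it Representation Theory and Complex Geometry}, Birkh{\"a}user, 1997.

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg, {\it Lectures on Vanishing Theorems}, DMV Seminar 20, Birkh{\"a}user, 1992.

\bibitem[FRW]{FRW} L.~M.~Feh{\'e}r, R.~Rim{\'a}nyi, A.~Weber, {\it Motivic Chern classes and K-theoretic stable envelopes}, Proc. Lond. Math. Soc. 122 (2021), arXiv:1802.01503.

\bibitem[Hi]{Hi} H.~Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964).

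\bibitem[Huh]{Huh} J.~Huh, {\it Positivity of Chern classes of Schubert cells and varieties}, J. Algebraic Geom. 25 (2016), arXiv:1302.5852.

\bibitem[KM]{KM} S.~Kelly, H.~Miyazaki, {\it Hodge cohomology with a ramification filtration, II}, arXiv:2306.06864.

\bibitem[Koi]{Koi} J.~Koizumi, {\it Blow-up invariance of cohomology theories with modulus}, arXiv:2306.14803.

\bibitem[Kol]{Kol} J.~Koll{\'a}r, {\it Lectures on Resolution of Singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[K]{K} J.~Koncki, {\it Comparison of motivic Chern classes and stable envelopes for cotangent bundles}, J. Topol. 15 (2022), arXiv:2006.02403.

\bibitem[KW]{KW} J.~Koncki, A.~Weber, {\it Twisted motivic Chern class and stable envelopes}, Adv. Math. 404 (2022), arXiv:2101.12515.

\bibitem[KW2]{KW2} J.~Koncki, A.~Weber, {\it Hecke algebra action on twisted motivic Chern classes and K-theoretic stable envelopes}, arXiv:2301.12746.

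\bibitem[MP]{MP} M.~Musta\c{t}\u{a}, M.~Popa, {\it Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019), arXiv:1605.08088.

\bibitem[O]{O} A.~Okounkov, {\it Lectures on K-theoretic computations in enumerative geometry}, in: Geometry of Moduli Spaces and Representation Theory, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017.

\bibitem[RG]{RG} M.~Raynaud, L.~Gruson, {\it Crit{\`e}res de platitude et de projectivit{\'e}}, Invent. Math. 13 (1971).

\bibitem[RTV]{RTV} R.~Rim{\'a}nyi, V.~Tarasov, A.~Varchenko, {\it Elliptic and K-theoretic stable envelopes and Newton polytopes}, Selecta Math. 25 (2019), arXiv:1705.09344.

\bibitem[Tho]{Tho} R.~W.~Thomason, {\it Une formule de Lefschetz en K-th{\'e}orie {\'e}quivariante alg{\'e}brique}, Duke Math. J. 68 (1992).

\end{thebibliography}

\end{document}
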